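\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Uniqueness and propagation of chaos for the Enskog process\\ with hard and soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

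\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
The Enskog process describes a tagged particle in a gas whose collisions are delocalized by a spatial kernel $\beta$. Friesen, R\"udiger and Sundar constructed it as a subsequential limit of a particle system with binary collisions. Their later uniqueness theorem assumes bounds on the solution which were not known to hold. We prove global uniqueness in law and propagation of chaos without angular cut-off, under conditions on the initial distribution and with no lower bound on $\beta$. In dimension three the result covers hard spheres and all inverse power law forces with exponent $s\geq 8/3$. We also show that, for the physical hard potentials, finite energy suffices for existence.
\end{quote}

\section{Introduction}

\subsection{The Boltzmann-Enskog equation}
Consider a gas in $\R^d$, $d\geq3$, whose particles travel freely and collide in pairs. An elastic collision between particles with positions and velocities $(r,v)$ and $(q,u)$ keeps the positions and produces the velocities
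\[
 v^\star=v+(u-v,\mathbf n)\mathbf n,\qquad u^\star=u-(u-v,\mathbf n)\mathbf n,\qquad \mathbf n\in S^{d-1}.
\]
If such collisions occur at rate $\beta(r-q)B(|v-u|,\mathbf n)\,d\mathbf n$, the density of the gas should solve the Boltzmann-Enskog equation
\begin{equation}\label{ENSKOG}
 \partial_tf_t+v\cdot\nabla_rf_t=\int_{\R^{2d}}\int_{S^{d-1}}\big(f_t(r,v^\star)f_t(q,u^\star)-f_t(r,v)f_t(q,u)\big)\beta(r-q)B\,d\mathbf n\,du\,dq .
\end{equation}
It is also called the mollified, or fuzzy, Boltzmann equation.

\subsection{Typical collision kernels}
Let $\theta\in(0,\pi]$ be the angle between $v-u$ and $v^\star-u^\star$, and let $\xi\in S^{d-2}$ be the azimuth. We consider kernels of the form $B\,d\mathbf n=\sigma(|v-u|)Q(d\theta)d\xi$.

\begin{Example}\label{EX}
Let $d=3$, $\sigma(\varrho)=\varrho^\gamma$ and $Q(d\theta)=b(\theta)d\theta$. For hard spheres, $\gamma=1$ and $b$ is a multiple of $\sin\theta$. A repulsive force decaying like the power $-s$ of the distance, $s>2$, gives
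\[
 \gamma=\frac{s-5}{s-1},\qquad b(\theta)\asymp\theta^{-1-\nu_s}\ \text{ as }\theta\to0,\qquad \nu_s=\frac2{s-1}.
\]
The potential is called hard for $s>5$, Maxwellian for $s=5$ and soft for $s<5$. The measure $Q$ is infinite for every $s$, and $\int\theta\,Q(d\theta)$ is finite only for $s>3$.
\end{Example}

\subsection{The role of $\beta$}
What is known about \eqref{ENSKOG} depends on the spatial kernel. We leave aside singular kernels, such as the Dirac mass of the classical Boltzmann equation.

\textbf{Case} $\beta\equiv1$. The velocity marginal solves the homogeneous Boltzmann equation. Uniqueness without cut-off was obtained by coupling methods by Tanaka \cite{T78}, Fournier and Mouhot \cite{FM09}, and Fournier and Gu\'erin \cite{FG08}. Propagation of chaos for binary collisions was proved by Sznitman \cite{S84} for hard spheres, by Heydecker \cite{H22} for hard potentials, and by Fournier and Mischler \cite{FM25} for $\gamma\in(-2,0)$; see also \cite{LXZ26}. The proof in \cite{FM25} rests on the decay of the Fisher information, found by Guillen and Silvestre \cite{GS23} for the Landau equation and by Imbert, Silvestre and Villani \cite{ISV24} for the Boltzmann equation.

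\textbf{Case} $\beta$ a bounded function. With angular cut-off, the study of such models goes back to Povzner \cite{P62} and, for the particle limit, to Cercignani \cite{C83}. Erbar and He \cite{EH24} prove existence and uniqueness with cut-off. Without cut-off, Duong, Golubkov and He \cite{DGH25} obtain existence of finite entropy solutions for $\gamma\in[-2,1]$. For the Landau analogue of \eqref{ENSKOG} with strictly positive $\beta$, Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi \cite{GGPTZ25} prove global well-posedness and a Fisher information bound, and they suggest that this bound should extend to Boltzmann collisions. Conditional uniqueness for the Landau model is due to Caja-Lopez \cite{CL26}.

\textbf{Case} $\beta$ compactly supported. Now a particle may have no collision partners at all, so the usual coercivity estimates are lost. The closest result to ours is the stability theorem of Friesen, R\"udiger and Sundar \cite{FRS20}. For $\int\theta\,Q(d\theta)<\infty$ and $\gamma>-1$, it gives uniqueness among solutions $(\mu_t)$ for which
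\begin{equation}\label{COND}
 \int\big(e^{\delta|v|^{1+\gamma}}+|r|^{1+\delta}\big)d\mu_t\qquad\text{and, if }\gamma<0,\qquad \Lambda_\gamma(\mu_t):=\sup_{w\in\R^d}\int|v-w|^\gamma d\mu_t
\end{equation}
stay bounded. It does not show that these bounds propagate.

\subsection{The Enskog process}
The stochastic process associated with \eqref{ENSKOG} was introduced by Albeverio, R\"udiger and Sundar \cite{ARS17}, for bounded $\sigma$. Friesen, R\"udiger and Sundar \cite{FRS18} treated $\gamma\in(-1,2]$ and $\int\theta\,Q(d\theta)<\infty$. They proved that the empirical measures of the $n$-particle system are tight and that their limit points are laws of Enskog processes. Convergence of the whole sequence was left conditional on uniqueness. This work contributes the following.
\begin{enumerate}
\item[(i)] Existence for hard potentials under much weaker moment conditions, and for any angular singularity with $\int\theta^2Q(d\theta)<\infty$.
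\item[(ii)] Propagation of exponential moments of every order below $2$ and, for soft potentials, a Fisher information bound uniform in $n$. Neither needs a lower bound on $\beta$.
\item[(iii)] Uniqueness in law and propagation of chaos for hard and soft potentials.
\end{enumerate}

\section{Preliminaries}

\subsection{Change of variables for binary collisions}
Let $d\xi$ be the uniform probability measure on $S^{d-2}$ and write $z=v-u$. For $z\neq0$ choose, measurably in $z$, a linear isometry $\Gamma(z,\cdot)/|z|$ from $\R^{d-1}$ onto $z^\perp$, and put $\Gamma(0,\cdot)=0$. Then $v^\star=v+\alpha$ and $u^\star=u-\alpha$, where
\[
 \alpha(z,\theta,\xi)=-\sin^2(\theta/2)\,z+\tfrac12\sin\theta\;\Gamma(z,\xi).
\]
In particular $v^\star-u^\star=\cos\theta\,z+\sin\theta\,\Gamma(z,\xi)$, and
\begin{equation}\label{ALPHA}
 |\alpha|=\sin(\theta/2)|z|,\qquad \int\alpha\,d\xi=-\sin^2(\theta/2)z,\qquad|\partial_\theta\alpha|=|z|/2 .
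\end{equation}
We use Tanaka's lemma in the following form.

\begin{Lemma}[{\cite[Lemma 3.1]{FM09}}]\label{TANAKA}
There is a measurable map $\xi_0(z,\wt z,\xi)\in S^{d-2}$ such that $\xi_0(z,\wt z,\cdot)$ preserves $d\xi$ and $|\Gamma(z,\xi)-\Gamma(\wt z,\xi_0)|\leq3|z-\wt z|$.
\end{Lemma}

\subsection{Assumptions}
Put $\bar\sigma(\varrho)=\varrho^\gamma$ if $\gamma<0$ and $\bar\sigma(\varrho)=1+\varrho^\gamma$ if $\gamma\geq0$. The first condition is assumed throughout.
\begin{enumerate}
\item[(A)] The function $\beta:\R^d\to[0,1]$ is continuous and even. The function $\sigma$ is continuous on $(0,\infty)$, and $0\leq\sigma\leq C\bar\sigma$ for some $\gamma\in[-2,2]$. For some $\nu\in(0,2]$ we have $\int\theta^\nu Q(d\theta)<\infty$.
\end{enumerate}
A collision with $z=0$ changes nothing, so we set $\sigma(0)=0$. Define
\[
 p_0=\max\{2,\gamma+\nu\},\qquad H(\theta)=Q((\theta,\pi]).
\]
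For uniqueness we need some regularity of the kernel and a tail condition on the initial distribution $\mu_0$.
\begin{enumerate}
\item[(B)] Either $\ell=1$ and $\int\theta\,Q(d\theta)<\infty$, or $\ell=2$ and $Q(d\theta)=\one_{(0,\theta_0)}b(\theta)d\theta$ with $b>0$ and $\int_0^{\theta_0}H^2b^{-1}d\theta<\infty$. Moreover $\beta^{1/\ell}$ is Lipschitz, and $\sigma^{1/\ell}$ is locally Lipschitz on $(0,\infty)$ with $|\varrho\,(\sigma^{1/\ell})'(\varrho)|^\ell\leq C\bar\sigma(\varrho)$.
\item[(E)] $\int e^{a_0|v|^\kappa}d\mu_0<\infty$ for some $a_0>0$ and some $\kappa\in(0,2)$ with $\kappa\geq\max\big\{\gamma,\frac{\gamma+\ell}{1+\ell}\big\}$.
\end{enumerate}
The last condition concerns soft potentials. Let $I(f)=\int|\nabla f|^2/f=4\int|\nabla\sqrt f|^2$ be the Fisher information with respect to all variables. It is $+\infty$ for a measure without density.
\begin{enumerate}
\item[(S)] We have $\gamma<0$, $\sigma(\varrho)=\varrho^\gamma$ and $\nu<2$. The function $\sqrt\beta$ is Lipschitz, and
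\begin{equation}\label{ANGLE}
 \gamma^2\int(1-\cos\theta)\,Q(d\theta)<2(d-2)\int\sin^2\theta\,Q(d\theta).
\end{equation}
Moreover $I(\mu_0)<\infty$, and $\mu_0$ has velocity moments of all orders.
\end{enumerate}

\begin{Remark}
Every kernel admitted in \cite{FRS18} satisfies (A) and (B) with $\nu=\ell=1$. The function $\sqrt\beta$ is Lipschitz whenever $0\leq\beta\in C^2_b(\R^d)$. In the Appendix we verify \eqref{ANGLE} for the inverse power laws with $8/3\leq s<5$.
\end{Remark}

\subsection{The Enskog process}
We treat the true kernel and its truncations together. For $k\in\N\cup\{\infty\}$ let $\sigma_k=\sigma\wedge k$ and $Q_k=\one_{\{\theta>1/k\}}Q$. For $\psi\in C_b^2(\R^{2d})$ put
\[
 (\A_k\psi)(r,v;q,u)=v\cdot\nabla_r\psi(r,v)+\sigma_k(|z|)\beta(r-q)\int\Big[\int\big(\psi(r,v+\alpha)-\psi(r,v)\big)d\xi\Big]Q_k(d\theta).
\]
By \eqref{ALPHA} and Taylor's formula, the collision term is bounded by $C\|\psi\|_{C_b^2}\,h(|z|)$, where
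\[
 h(\varrho)=\sigma(\varrho)\int\min\{1,\theta^2(\varrho+\varrho^2)\}\,Q(d\theta).
\]
Condition (A) and dominated convergence give
\begin{equation}\label{HH}
 h(\varrho)=O(\varrho\bar\sigma(\varrho))\ \text{ as }\varrho\to0,\qquad h(\varrho)=o(\varrho^{p_0})\ \text{ as }\varrho\to\infty .
\end{equation}

\begin{Definition}\label{DEF}
A c\`adl\`ag process $X=(R,V)$ in $\R^{2d}$, with time-marginals $(\mu_t)_{t\geq0}$, is a \emph{conservative Enskog process of level $k$} if the following hold.
\begin{enumerate}
\item[(i)] $\E|V_t|^2=\E|V_0|^2$ for all $t$, and $t\mapsto\iint(|v|^{p_0}+h(|v-u|))\,d\mu_td\mu_t$ is locally integrable.
\item[(ii)] For every $\psi\in C_b^2(\R^{2d})$, the process $\psi(X_t)-\int_0^t\int(\A_k\psi)(X_s;q,u)\,d\mu_s(q,u)\,ds$ is a martingale.
\end{enumerate}
When no level is mentioned, $k=\infty$.
\end{Definition}

The marginals then form a weak solution of \eqref{ENSKOG}. For $\nu=1$ and $\gamma>-1$, the representation theorem recalled in Section 7 shows that these are exactly the Enskog processes of \cite[Section 2.4]{FRS18} with finite, constant energy. Without conservation of energy, uniqueness fails already for homogeneous hard spheres \cite{W99}.

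\section{Discussion of the main result}

\subsection{The result}
For $n\geq2$ consider the generator
\[
 L_{n,k}F=\sum_{i=1}^nv_i\cdot\nabla_{r_i}F+\frac1n\sum_{i<j}\sigma_k(|v_i-v_j|)\beta(r_i-r_j)\int\Big[\int\big(F(r,v^{ij})-F(r,v)\big)d\xi\Big]Q_k(d\theta),
\]
where $v^{ij}$ is obtained from $v=(v_1,\dots,v_n)$ by colliding $v_i$ with $v_j$. For finite $k$ the jump rates are bounded. We denote by $X^{n,k}=(X_1,\dots,X_n)$, $X_i=(R_i,V_i)$, the corresponding Markov process with initial law $\mu_0^{\otimes n}$.

By $X^{n,\infty}$ we mean any limit in law of $X^{n,k}$ along a sequence $k\to\infty$. Under the hypotheses of the theorems below, such limits exist and solve the martingale problem for $L_{n,\infty}$ (Lemma \ref{FULL}). For the kernels of \cite{FRS18}, $X^{n,\infty}$ is therefore the unique particle system of \cite[Theorem 5.1]{FRS18}.

Fix any sequence $k_n\to\infty$ in $\N\cup\{\infty\}$, the main case being $k_n\equiv\infty$, and let
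\[
 \mu^{(n)}=\frac1n\sum_{i=1}^n\delta_{X_i^{n,k_n}} .
\]
This is a random probability measure on the Skorokhod space $D(\R_+;\R^{2d})$. We begin with existence.

\begin{Theorem}\label{TH:EX}
Suppose that $\int|v|^{p_0}d\mu_0<\infty$. If $\gamma\leq-1$, suppose also that (S) holds. Then $(\mu^{(n)})$ is tight, and every limit point is almost surely the law of a conservative Enskog process with initial distribution $\mu_0$.
\end{Theorem}

For the kernels of \cite{FRS18} we have $p_0=\max\{2,1+\gamma\}$. Theorems 3.2 and 3.3 of that paper require a moment in $r$, together with a velocity moment of order $\frac2{2-\gamma}\max\{4,1+2\gamma\}$ if $\gamma\in(0,2)$ and a Gaussian moment if $\gamma=2$. Thus the eighth moment for hard spheres is replaced by the energy, and the Gaussian moment by the third.

The next two theorems are the main results. The first treats hard potentials and Maxwellian molecules, and allows singular initial distributions.

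\begin{Theorem}\label{TH:HARD}
Let $\gamma\in[0,2)$ and assume (B) and (E). Then there is a conservative Enskog process $X$ with initial distribution $\mu_0$, it is unique in law, and $\mu^{(n)}$ converges in probability to its law. For each $T>0$ there is $a>0$ such that $\sup_{t\leq T}\E e^{a|V_t|^\kappa}<\infty$.
\end{Theorem}

\begin{Theorem}\label{TH:SOFT}
Let $\gamma\in[-2,0)$ and assume (B), (E) and (S). Then there is a conservative Enskog process $X$ with initial distribution $\mu_0$ such that
\begin{equation}\label{CLASS}
 \int_0^T\Lambda_\gamma(\mu_t)\,dt<\infty\qquad\text{for all }T>0 .
\end{equation}
It is unique in law in this class, and $\mu^{(n)}$ converges in probability to its law. For each $T>0$ there is $a>0$ such that $\sup_{t\leq T}\big(I(\mu_t)+\E e^{a|V_t|^\kappa}\big)<\infty$.
\end{Theorem}

By \cite[Proposition 2.2]{S91}, this convergence is equivalent to propagation of chaos: any fixed number of trajectories converge in law to independent copies of $X$. Taking $\kappa=1$ and using the Appendix, we obtain the following.

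\begin{Corollary}\label{COR}
Let $d=3$ and let $\beta\in C_c^2(\R^3;[0,1])$ be even. Consider hard spheres or an inverse power law with $s\geq8/3$. Suppose that $\int e^{a_0|v|}d\mu_0<\infty$ for some $a_0>0$ and, if $s<5$, that $I(\mu_0)<\infty$. Then the conclusions of Theorem \ref{TH:HARD} (for $\gamma\geq0$) or Theorem \ref{TH:SOFT} (for $\gamma<0$) hold.
\end{Corollary}

\begin{Remark}
We do not obtain a rate of convergence, nor uniqueness at the endpoint $\gamma=2$, and Corollary \ref{COR} leaves out $2<s<8/3$. The initial data of infinite energy allowed in \cite[Theorem 3.1]{FRS18} are not considered here.
\end{Remark}

\subsection{Some notation}
We write $\br v=(1+|v|^2)^{1/2}$ and $m_p(\mu)=\int\br v^pd\mu$. For a function $\Phi$ on $[1,\infty)$ we write $\mu[\Phi]=\int\Phi(\br v^2)d\mu$. Constants $C$ may change from line to line. They do not depend on $k$, and outside Lemma \ref{FULL} they do not depend on $n$.

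\subsection{Main idea of proof}
\textbf{Step 1.} In the homogeneous theory, exponential moments are controlled by the negative term in Povzner's inequality after integration over the collision partner, see \cite{B97}. This requires a lower bound on $\beta$. We use the negative term for each pair separately. It shows that a collision can increase an exponential weight on average only if the larger energy is bounded by a power of the smaller one. Multiplication by $\beta$ does not affect this fact.

\textbf{Step 2.} For soft potentials we bound the Fisher information of the particle system. We follow \cite{ISV24} and its use for particles in \cite{FM25}, and treat the transport term as in \cite{GGPTZ25}. Two points differ from the homogeneous case. The density is not even in the relative velocity, which leads to \eqref{ANGLE}. Derivatives of $\beta$ produce an unbounded velocity weight, which we remove by interpolation, using $\nu<2$.

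\textbf{Step 3.} Tightness and the identification of limits follow the martingale method of \cite{S84,FRS18}. As in \cite{FRS18}, we use that the particle system conserves energy pathwise. We discard the unlikely event that this energy is large instead of integrating over it, which removes the high moments. Conservation of energy in the limit comes from a superlinear weight, as in \cite{MW99}.

\textbf{Step 4.} We couple an arbitrary Enskog process with the process of level $k$, using the collision couplings of \cite{T78,FG08,FM09}. The cost puts a large, decreasing weight on positions. Weights of this kind are known from the Vlasov-Poisson equation, see \cite{I22}. For $\ell=1$ this lowers the exponent $1+\gamma$ in \eqref{COND} to $\max\{\gamma,(1+\gamma)/2\}$, which Step 1 reaches for every $\gamma<2$.

\subsection{Structure of the work}
Sections 4 to 7 carry out these four steps in order. Theorem \ref{TH:EX} is proved in Section 6, and Theorems \ref{TH:HARD} and \ref{TH:SOFT} in Section 7.

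\section{Moment estimates}

\subsection{Povzner inequalities for a single pair}
For a convex $\Phi\in C^2([1,\infty))$ define
\[
 K_\Phi=\int\big(\Phi(\br{v^\star}^2)+\Phi(\br{u^\star}^2)-\Phi(\br v^2)-\Phi(\br u^2)\big)d\xi,\qquad \K_\Phi(v,u)=\sigma(|z|)\int (K_\Phi)^+\,Q(d\theta).
\]
Both are symmetric in $(v,u)$, so we assume in this subsection that $x:=\br v^2\geq y:=\br u^2$. Then $|z|^2\leq4x$ and $|z|^2\sigma(|z|)\leq Cx^{1+\gamma/2}$.

\begin{Lemma}\label{POV}
(a) We have
\[
 K_\Phi\leq\theta^2\Big[16\,y|z|^2\sup_{[1,x+y]}\Phi''-(x-y)\big(\Phi'(x)-\Phi'(y)\big)\Big]^+ .
\]
(b) If $\Phi>0$, $0\leq w\Phi'(w)\leq M\Phi(w)$ and $w^2\Phi''(w)\leq M\Phi(w)$ for all $w\geq1$, then
\[
 \K_\Phi\leq C_M\big(y^{\gamma/2}\Phi(x)+x^{(\gamma+\nu)/2}y^{-\nu/2}\Phi(y)\big).
\]
\end{Lemma}

\begin{proof}
Expanding the square gives
\[
 \br{v^\star}^2=\cos^2(\theta/2)\,x+\sin^2(\theta/2)\,y+\sin\theta\,(u,\Gamma(z,\xi)).
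\]
Let $\tau=\min\{\sin^2(\theta/2),\cos^2(\theta/2)\}\leq\min\{1/2,\theta^2\}$. Up to their order, $\br{v^\star}^2$ and $\br{u^\star}^2$ are therefore $x+\delta$ and $y-\delta$, where
\[
 \delta=-\tau(x-y)+\zeta,\qquad\int\zeta\,d\xi=0,\qquad\zeta^2\leq4\tau y|z|^2 .
\]
If $\tau(x-y)^2\geq4y|z|^2$, then $-(x-y)\leq\delta\leq0$, and $K_\Phi\leq0$ by convexity. Otherwise
\begin{equation}\label{REG}
 \delta^2\leq16\tau y|z|^2,\qquad\tau\leq64y/x,\qquad|\delta|\leq64y .
\end{equation}
The second bound is trivial for $x\leq2y$ and follows from $x-y\geq x/2$ for $x>2y$. The third follows from the first two. With $\mathcal R(w,\delta)=\Phi(w+\delta)-\Phi(w)-\delta\Phi'(w)$ we have
\[
 K_\Phi=-\tau(x-y)\big(\Phi'(x)-\Phi'(y)\big)+\int\big(\mathcal R(x,\delta)+\mathcal R(y,-\delta)\big)d\xi,
\]
and (a) follows from Taylor's formula.

In (b), $\Phi$ is nondecreasing and $\Phi(\lambda w)\leq\lambda^M\Phi(w)$ for $\lambda\geq1$. Hence $\mathcal R(w,\delta)\leq C_M\delta^2\Phi(w)/w^2$ whenever $|\delta|\leq64w$ and $w+\delta\geq1$. Indeed, use Taylor's formula for $|\delta|\leq w/2$, and otherwise bound each term by $C_M\Phi(w)$. In the case \eqref{REG} we obtain
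\[
 \sigma K_\Phi\leq C_M\,\tau\,y\,x^{1+\gamma/2}\big(x^{-2}\Phi(x)+y^{-2}\Phi(y)\big).
\]
In the first term use $\tau\leq\theta^\nu$ and $yx^{\gamma/2-1}\leq y^{\gamma/2}$. In the second use $\tau\leq\theta^\nu(64y/x)^{1-\nu/2}$.
\end{proof}

The next lemma applies this to polynomial approximations of an exponential weight.

\begin{Lemma}\label{POVEXP}
Let $\rho\in(0,1)$, $a\in(0,1]$ and $m\in\N$. Put $\Psi(w)=(1+aw^\rho/m)^m$ and $\Phi(w)=w^2\Psi(w)$. Then $\Phi$ is convex, and there are $C$ and $N$, independent of $a$ and $m$, such that
\[
 \K_\Phi\leq C\,\Phi(x)\,y^N\Psi(y)^\rho .
\]
\end{Lemma}

\begin{proof}
Let $g(w)=w\Psi'(w)/\Psi(w)=\rho aw^\rho/(1+aw^\rho/m)$. This function increases, $g(w)/w$ decreases, $g(w)\leq w^\rho$, and $g\leq\rho\log\Psi$. Since $\Phi'(w)/w=(2+g)\Psi$ increases, $\Phi$ is convex and
\begin{equation}\label{NEG}
 (x-y)(\Phi'(x)-\Phi'(y))\geq\tfrac14x^2(2+g(x))\Psi(x)\qquad\text{for }x\geq2y .
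\end{equation}
Since $\Phi'/\Phi=(2+g)/w$ decreases, $\Phi''\leq(\Phi')^2/\Phi=(2+g)^2\Psi$. Using $g(x+y)\leq2g(x)$ and the concavity of $\log\Psi$, we get
\begin{equation}\label{POS}
 \sup_{[1,x+y]}\Phi''\leq4(2+g(x))^2\Psi(x)e^{yg(x)/x},\qquad e^{yg(x)/x}\leq e^{g(y)}\leq\Psi(y)^\rho .
\end{equation}
Suppose that $K_\Phi>0$ and $x\geq2y$, and put $\omega=y(2+g(x))/x$. Lemma \ref{POV}(a), \eqref{NEG} and \eqref{POS} give $1024\,\omega e^\omega>1$. Since $\omega\leq3yx^{\rho-1}$, it follows that $x\leq Cy^{1/(1-\rho)}$. This also holds if $x<2y$. Hence $\K_\Phi$ vanishes unless $x\leq Cy^{1/(1-\rho)}$. In that region, Lemma \ref{POV}(a) and \eqref{POS} give
\[
 \K_\Phi\leq Cy\,x^{2+2\rho}\Psi(x)\Psi(y)^\rho\leq C\Phi(x)\,y^{1+2\rho/(1-\rho)}\Psi(y)^\rho .\qedhere
\]
\end{proof}

\subsection{Moments of the particle system}
The energy $\mathcal E_n=\frac1n\sum_i\br{V_i(t)}^2$ of $X^{n,k}$ does not depend on $t$. Put $M_\Phi(t)=\frac1n\sum_i\Phi(\br{V_i(t)}^2)$.

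\begin{Proposition}\label{MOMN}
Let $k<\infty$ and $m_{p_0}(\mu_0)<\infty$.
\begin{enumerate}
\item[(a)] There is a continuous $\Phi_0$, independent of $n$ and $k$, with $\Phi_0(w)\geq w^{p_0/2}$, $\Phi_0(w)/w\to\infty$ and $\mu_0[\Phi_0]<\infty$, such that $e^{-C\mathcal E_nt}M_{\Phi_0}(t)$ is a supermartingale.
\item[(b)] If $\gamma\leq0$ and $p\geq2$, then $\E\br{V_1(t)}^p\leq e^{C_pt}m_p(\mu_0)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Given the initial configuration, the velocities are bounded. So Dynkin's formula applies to $M_\Phi$, and $L_{n,k}M_\Phi\leq n^{-2}\sum_{i<j}\K_\Phi(v_i,v_j)$.

For $\Phi(w)=w^{p/2}$ with $p\geq p_0$, Lemma \ref{POV}(b) gives $\K_\Phi\leq Cy^{\gamma/2}x^{p/2}$. Hence $L_{n,k}M_\Phi\leq C\mathcal E_nM_\Phi$, and $L_{n,k}M_\Phi\leq CM_\Phi$ if $\gamma\leq0$. This proves (b), and also (a) when $p_0>2$.

If $p_0=2$, let $\Phi_0(0)=0$ and $\Phi_0'(w)=1+\sum_{j\geq1}(1-e^{-w/w_j})$, where $w_j\geq2^j$ grows so fast that $\mu_0[\Phi_0]<\infty$. Since $\Phi_0'$ is concave, $w^2\Phi_0''\leq w\Phi_0'\leq2\Phi_0$. As $\gamma+\nu\leq2$, Lemma \ref{POV}(b) gives $\K_{\Phi_0}\leq C(y\Phi_0(x)+x\Phi_0(y))$, and (a) follows again.
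\end{proof}

\subsection{Moments of an Enskog process}
The next result holds for every conservative Enskog process, however it was constructed.

\begin{Proposition}\label{MOM}
Consider a conservative Enskog process of level $k\leq\infty$ with $\int_0^Tm_{p_0}(\mu_t)dt\leq B_T$.
\begin{enumerate}
\item[(a)] For $p>2$ and $t\leq T$ we have $m_p(\mu_t)\leq e^{C_pB_T}m_p(\mu_0)$.
\item[(b)] Suppose that $\int e^{a_0|v|^\kappa}d\mu_0<\infty$ for some $a_0>0$ and $\kappa\in(0,2)$. Then $\sup_{t\leq T}\int e^{a|v|^\kappa}d\mu_t\leq C$, where $a>0$ and $C$ depend only on $\mu_0,a_0,\kappa,T,B_T$ and the constants in (A).
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Phi$ be convex, of class $C^2$, and affine for large arguments. Then $\Phi(\br v^2)$ is the sum of a function $\psi\in C_b^2$ and a multiple of $|v|^2$. The second summand has constant expectation and does not contribute to $K_\Phi$. Take expectations in Definition \ref{DEF}(ii) and symmetrize, using that $\beta$ is even. This gives
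\begin{equation}\label{WEAK}
 \mu_t[\Phi]\leq\mu_0[\Phi]+\frac12\int_0^t\iint\K_\Phi\,d\mu_sd\mu_s\,ds .
\end{equation}

(a) Let $\chi$ be continuous and nonincreasing, with $\one_{[0,1]}\leq\chi\leq\one_{[0,2]}$. Define $\Phi_j$ by $\Phi_j(0)=\Phi_j'(0)=0$ and $\Phi_j''(w)=\chi(w/j)(w^{p/2})''$. Monotonicity of $\chi$ gives $w\Phi_j''\leq(p/2-1)\Phi_j'$, and so $w\Phi_j'\leq(p/2)\Phi_j$. By Lemma \ref{POV}(b) and \eqref{WEAK},
\[
 \mu_t[\Phi_j]\leq m_p(\mu_0)+C_p\int_0^tm_{p_0}(\mu_s)\,\mu_s[\Phi_j]\,ds .
\]
The left side is bounded in $t$. Apply Gronwall's lemma and let $j\to\infty$.

(b) By (a), all moments are bounded on $[0,T]$. Hence \eqref{WEAK} extends to every convex $\Phi$ for which $\Phi''$ has polynomial growth: replace $\Phi''$ by $\chi(\cdot/j)\Phi''$, and use Lemma \ref{POV}(a) for dominated convergence.

Take $\Phi$ and $\Psi$ from Lemma \ref{POVEXP}, with $\rho=\kappa/2$ and $a\leq\min\{1,a_0/2\}$. The function $E(t)=\mu_t[\Phi]\geq1$ is bounded on $[0,T]$, and $E(0)\leq E_0$ with $E_0$ independent of $a$ and $m$. The inequality $e^s\leq1+se^s$ gives $\Psi(y)^\rho\leq1+ay^\rho\Psi(y)^\rho$. By H\"older's inequality and $\Psi\leq\Phi$,
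\[
 \int\br u^{2N}\Psi(\br u^2)^\rho d\mu_t\leq C\big(1+aE(t)^\rho\big).
\]
Therefore $E(t)\leq U(t):=E_0+C_1\int_0^tE(1+aE)\,ds$, with $C_1$ independent of $a$ and $m$. We have $U'\leq2C_1U$ as long as $aU\leq1$. If $a$ is so small that $aE_0e^{2C_1T}<1$, then $E\leq E_0e^{2C_1T}$ on $[0,T]$. Let $m\to\infty$.
\end{proof}

\section{The Fisher information of the interacting particle system}

\subsection{Two inequalities on the sphere}
Let $(\omega,e)$ be a uniformly distributed orthonormal pair in $\R^d$, and put $\omega'=\cos\theta\,\omega+\sin\theta\,e$. We write $\iint$ for the average over $(\omega,e)$. The law of $(\omega,\omega')$ is symmetric. For a smooth $f>0$ on $S^{d-1}$ let
\[
 P_\theta f(\omega)=\int f(\omega')\,de,\qquad J(f)=\int\frac{|\nabla_\omega f|^2}f\,d\omega,\qquad D_\theta(f)=\iint\Big(\sqrt{f(\omega')}-\sqrt{f(\omega)}\Big)^2 .
\]
The following are versions of the curvature and spectral estimates of \cite{ISV24}. We give the proof because our functions need not be even.

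\begin{Lemma}\label{SPHERE}
We have
\[
 J(P_\theta f)\leq\Big(1-\frac{d-2}{d-1}\sin^2\theta\Big)J(f),\qquad D_\theta(f)\leq\frac{1-\cos\theta}{2(d-1)}J(f).
\]
\end{Lemma}

\begin{proof}
For $y\perp\omega$, the rotations generated by $y\otimes\omega-\omega\otimes y$ commute with $P_\theta$. Hence
\[
 y\cdot\nabla P_\theta f(\omega)=\int\nabla f(\omega')\cdot\big(\cos\theta\,y-\sin\theta\,(y,e)\omega\big)de .
\]
The linear map of $y$ in the last bracket sends $e$ to $e'=\cos\theta\,e-\sin\theta\,\omega$, and it multiplies $\{\omega,e\}^\perp$ by $\cos\theta$. Thus $\nabla P_\theta f(\omega)=\int U\,de$ for a vector $U$ with
\[
 |U|^2=\cos^2\theta\,|\nabla f(\omega')|^2+\sin^2\theta\,(\nabla f(\omega'),e')^2 .
\]
By the Cauchy-Schwarz inequality, $J(P_\theta f)\leq\iint|U|^2/f(\omega')$. The pair $(\omega',e')$ is again uniform and orthonormal. So the last average equals $(\cos^2\theta+\frac{\sin^2\theta}{d-1})J(f)$, which is the first claim.

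By the Funk-Hecke formula, $P_\theta$ multiplies spherical harmonics of degree $j$ by $p_j(\cos\theta)$, where $p_j$ is the Gegenbauer polynomial with $p_j(1)=1$. Its derivative is a multiple of a Gegenbauer polynomial, so $|p_j'|\leq p_j'(1)=j(j+d-2)/(d-1)$ on $[-1,1]$. The eigenvalues of $-\Delta_\omega$ are $j(j+d-2)$. Therefore
\[
 D_\theta(f)=2\int\sqrt f\,(1-P_\theta)\sqrt f\,d\omega\leq\frac{2(1-\cos\theta)}{d-1}\int|\nabla_\omega\sqrt f|^2d\omega .\qedhere
\]
\end{proof}

\subsection{The uniform bound}
Under (S), fix $k_0$ such that $Q_k$ satisfies \eqref{ANGLE} for all $k\geq k_0$. When (S) is not assumed, put $k_0=1$.

\begin{Proposition}\label{FISHER}
Assume (S) and let $k_0\leq k<\infty$. Then the law $F_t$ of $X^{n,k}(t)$ satisfies $I(F_t)\leq C_Tn$ for $t\leq T$.
\end{Proposition}

\begin{proof}
\textit{Step 1: reduction to smooth data.} Besides (A), we use only the bounds
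\begin{equation}\label{RATES}
 |\nabla\beta|^2\leq C\beta,\qquad|\varrho\sigma_k'(\varrho)|\leq|\gamma|\sigma_k(\varrho),\qquad\sigma_k(\varrho)\leq\varrho^\gamma .
\end{equation}
They are preserved when $\beta$ is convolved with an even mollifier, and when $\sigma_k$ is replaced by a smooth average of $\sigma_k(\lambda\,\cdot)$ over $\lambda\in[1,1+\e]$. The new rates are smooth with bounded derivatives, and they converge uniformly to the old ones. By cutting off $\sqrt{f_0}$ and then mollifying, we approximate the density $f_0$ of $\mu_0$ in $L^1$ by probability densities in $C_c^\infty$ whose Fisher informations and velocity moments stay bounded. For fixed $n$ and $k$ the jump rates are bounded, so the laws at time $t$ converge in total variation. Since $I$ is lower semicontinuous, it suffices to treat smooth data.

For a pair $i<j$ write $(v_i-v_j)/\sqrt2=\varrho\omega$ with $\omega\in S^{d-1}$. As further coordinates use $(v_i+v_j)/\sqrt2$, the other velocities and all positions. Lebesgue measure then factorizes as $d\mathfrak m\,d\omega$. Let $P^{ij}_\theta$ be $P_\theta$ acting on $\omega$, and let $a_{ij}=\beta(r_i-r_j)\sigma_k(\sqrt2\varrho)$. The forward equation is
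\[
 \partial_tF+v\cdot\nabla_rF=\frac1n\sum_{i<j}a_{ij}\int(P^{ij}_\theta F-F)\,Q_k(d\theta).
\]
The operator $P^{ij}_\theta$ acts as a scalar on each degree of spherical harmonics. It therefore commutes with the Laplacian and is a contraction of every $H^m(\R^{2dn})$. By Duhamel's formula, $F\in C([0,T];H^m)$ for all $m$. By conservation of energy, $F$ has compact support on $[0,T]$. Hence, for $\delta>0$, the function $G=F+\delta$ is a smooth positive solution of the same equation, and $I(G)$ may be differentiated under the integral sign.

\textit{Step 2: one collision.} Fix $i,j,\theta$, and write $a=a_{ij}$ and $W=a(P_\theta G-G)$. The corresponding contribution to $\frac d{dt}I(G)$ is
\[
 \Delta_{ij}(\theta)=\int\big(2\nabla\log G\cdot\nabla W-|\nabla\log G|^2W\big).
\]
We split the gradient according to the coordinates above and first integrate over $\omega$. Since $J$ is convex, the $\omega$-derivatives contribute at most $a\varrho^{-2}(J(P_\theta G)-J(G))$.

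Let $\partial$ be the derivative in any other coordinate, including $\varrho$. It commutes with $P_\theta$. Put $\phi=\partial\log G$, and mark values at $\omega'$ by a prime. By the symmetry of $(\omega,\omega')$, the contribution of $\partial$ is
\begin{align*}
 -\frac a2\iint(G+G')(\phi'-\phi)^2-\partial a\iint(\phi'-\phi)(G'-G)
 &\leq\frac{(\partial a)^2}{2a}\iint\frac{(G'-G)^2}{G+G'}\\
 &\leq\frac{(\partial a)^2}aD_\theta(G).
\end{align*}
Where $a=0$ we have $\partial a=0$, and the contribution vanishes. By \eqref{RATES}, $(\partial_\varrho a)^2/a\leq\gamma^2a\varrho^{-2}$ and $|\nabla_ra|^2/a\leq C\varrho^\gamma$. All other derivatives of $a$ are zero. Lemma \ref{SPHERE} now gives
\[
 \Delta_{ij}(\theta)\leq\frac{\gamma^2(1-\cos\theta)-2(d-2)\sin^2\theta}{2(d-1)}\int\frac a{\varrho^2}J(G)\,d\mathfrak m+C\int\varrho^\gamma D_\theta(G)\,d\mathfrak m .
\]
By \eqref{ANGLE}, the first term has a nonpositive $Q_k$-integral.

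\textit{Step 3: interpolation.} Put $\mathcal J=\varrho^{-2}J(G)$, $\mathcal M=\int F\,d\omega$ and $p=2\nu/(2-\nu)$. Since $(\sqrt{G'}-\sqrt G)^2\leq F+F'$, we have $D_\theta(G)\leq\min\{\theta^2\varrho^2\mathcal J,2\mathcal M\}$. For $\varrho\leq1$ this gives $\varrho^\gamma D_\theta(G)\leq\theta^2\mathcal J$, because $\gamma\geq-2$. For $\varrho>1$ it gives $\varrho^\gamma D_\theta(G)\leq2\theta^\nu\mathcal J^{\nu/2}(\varrho^p\mathcal M)^{1-\nu/2}$. In both cases $\varrho^\gamma D_\theta(G)\leq C\theta^\nu(\mathcal J+\varrho^p\mathcal M)$, so
\[
 \int\Delta_{ij}\,dQ_k\leq C\int\frac{|\nabla_{v_i}G|^2+|\nabla_{v_j}G|^2}G+C\,\E|V_i(t)-V_j(t)|^p .
\]
The transport term contributes $-2\int\nabla_rG\cdot\nabla_vG/G\leq I(G)$. Summing over pairs and using Proposition \ref{MOMN}(b), we find
\[
 \frac d{dt}I(G_t)\leq CI(G_t)+C_Tn,\qquad I(G_0)\leq nI(f_0).
\]
Apply Gronwall's lemma and let $\delta\downarrow0$.
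\end{proof}

Hardy's inequality states that $\int_{\R^d}|v-w|^{-2}f\,dv\leq(d-2)^{-2}\int_{\R^d}|\nabla f|^2/f\,dv$. Applying it in one velocity variable, and using exchangeability for the second bound, we get
\begin{equation}\label{HARDY}
 \Lambda_{-2}(\mu)\leq I(\mu),\qquad\E|V_1(t)-V_2(t)|^{-2}\leq I(F_t)/n\leq C_T .
\end{equation}

\section{Particle approximation}
In this section we assume the hypotheses of Theorem \ref{TH:EX}.

\subsection{Tightness and convergence of martingale problems}

\begin{Proposition}\label{LIMIT}
Let $k_n\geq k_0$ be finite and converge to $k\in\N\cup\{\infty\}$. Then the empirical measures $\mu^{(n)}$ of $X^{n,k_n}$ are tight. Every limit point $\mu$ is almost surely the law of a conservative Enskog process of level $k$ with initial distribution $\mu_0$. For $t\leq T$ we have $\E\,m_{p_0}(\mu_t)\leq C_T$ and, under (S), $\E\,I(\mu_t)\leq C_T$.
\end{Proposition}

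\begin{proof}
Let $\PP^*$ be $\PP$ conditioned on $\{\mathcal E_n\leq2m_2(\mu_0)\}$. This event is symmetric and depends only on the initial configuration. Its probability is at least $1/2$ and tends to $1$, so we may work under $\PP^*$. Proposition \ref{MOMN}(a) gives
\begin{equation}\label{STAR}
 \sup_{t\leq T}\E^*\br{V_1(t)}^{p_0}\leq C_T,\qquad\PP^*\Big(\sup_{t\leq T}M_{\Phi_0}(t)>A\Big)\leq C_T/A .
\end{equation}

\textit{Step 1: truncation.} Let $\chi_\e$ be continuous with $\one_{[2\e,1/(2\e)]}\leq\chi_\e\leq\one_{[\e,1/\e]}$. Define $\A_j^\e\psi$ by multiplying the transport term of $\A_j\psi$ by $\chi_\e(|v|)$ and its collision term by $\chi_\e(|z|)$. These functions are continuous and bounded uniformly in $j$, and $\A^\e_{k_n}\psi\to\A^\e_k\psi$ uniformly. Moreover $|\A_j\psi-\A_j^\e\psi|\leq C\|\psi\|_{C_b^2}w_\e$, where
\[
 w_\e(v,u)=(1-\chi_\e(|v|))|v|+(1-\chi_\e(|z|))h(|z|)
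\]
is lower semicontinuous. By \eqref{HH}, \eqref{STAR} and, if $\gamma\leq-1$, \eqref{HARDY},
\begin{equation}\label{UI}
 o_\e:=\sup_n\sup_{t\leq T}\E^*w_\e(V_1(t),V_2(t))\longrightarrow0\qquad\text{as }\e\to0 .
\end{equation}
Since $h(0)=0$, we also have $\E^*\iint w_\e\,d\mu^{(n)}_td\mu^{(n)}_t\leq o_\e$.

\textit{Step 2: tightness.} For $\psi\in C_b^2(\R^{2d})$ the processes
\[
 M_i^\psi(t)=\psi(X_i(t))-\int_0^t\frac1n\sum_{j=1}^n(\A_{k_n}\psi)(X_i(s);X_j(s))\,ds
\]
are martingales. Use this for $\psi$ and $\psi^2$. For stopping times $S\leq S'\leq(S+\delta)\wedge T$ we obtain
\[
 \E^*|\psi(X_1(S'))-\psi(X_1(S))|^2\leq C_\e\delta+Co_\e .
\]
By Aldous' criterion, $\psi(X_1)$ is tight.

Next take $\psi(r,v)=\varphi(v/A)$ with $A\geq1$, where $\varphi$ is smooth, $0\leq\varphi\leq1$, $\varphi(0)=0$, and $\varphi=1$ outside the unit ball. Optional stopping gives
\[
 \PP^*\Big(\sup_{t\leq T}|V_1(t)|>A\Big)\leq2\int\varphi(v/A)\,d\mu_0+C_\e/A+Co_\e .
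\]
Together with $\dot R_1=V_1$, this is the compact containment condition. Hence $X_1$ is tight by \cite[Theorem 3.9.1]{EK86}, and $\mu^{(n)}$ is tight by \cite[Proposition 2.2]{S91}.

\textit{Step 3: bounds on a limit.} Let $\mu^{(n)}\to\mu$ in law along a subsequence. By the law of large numbers, the initial marginal of $\mu$ is $\mu_0$. Let $\mathcal T$ be the set of times at which, almost surely, $\mu$-almost every path is continuous. Its complement is countable, and $\mu_t^{(n)}\to\mu_t$ in law for $t\in\mathcal T$. For such $t\leq T$, Fatou's lemma gives
\[
 \E\,m_{p_0}(\mu_t)\leq C_T,\qquad\E\iint w_\e\,d\mu_td\mu_t\leq o_\e .
\]
This yields the integrability in Definition \ref{DEF}(i).

We now use \cite[Theorem 5.7]{HM14}. It states that if $F^n$ are symmetric laws on $(\R^m)^n$ whose empirical measures converge in law to a random measure $\pi$, then $\E I(\pi)\leq\liminf_nI(F^n)/n$. Under (S), apply this under $\PP$, together with Proposition \ref{FISHER}, to get $\E I(\mu_t)\leq C_T$. These bounds extend to $t\notin\mathcal T$ by right-continuity and lower semicontinuity.

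The set of probability measures $\pi$ on $\R^{2d}$ with $\pi[\Phi_0]\leq A$ and $|m_2(\pi)-m_2(\mu_0)|\leq\delta$ is weakly closed, because $\Phi_0$ is superlinear. By right-continuity, the laws on path space whose marginals lie in this set for all $t<T$ also form a closed set. By \eqref{STAR}, the convergence $\mathcal E_n\to m_2(\mu_0)$ and the portmanteau theorem, $\mu$ belongs to it with probability at least $1-C_T/A$. Letting $\delta\to0$ and then $A\to\infty$ shows that $\mu$ conserves energy almost surely.

\textit{Step 4: the martingale property.} Take $s_1,\dots,s_m\leq s<t\leq T$ in $\mathcal T$, and let $g(x)=\prod_lg_l(x(s_l))$ with $g_l\in C_b(\R^{2d})$. For a law $\pi$ on path space put
\[
 \mathcal F_j(\pi)=\iint\Big(\psi(x(t))-\psi(x(s))-\int_s^t(\A_j\psi)(x(\tau);y(\tau))\,d\tau\Big)g(x)\,d\pi(x)d\pi(y).
\]
Define $\mathcal F_j^\e$ in the same way with $\A_j^\e$. Then $\mathcal F_{k_n}(\mu^{(n)})=\frac1n\sum_ig(X_i)(M_i^\psi(t)-M_i^\psi(s))$ is the increment of a compensated jump martingale. A collision of $i$ and $j$ changes it by at most $Cn^{-1}\min\{1,\theta|V_i-V_j|\}$. Hence
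\[
 \E^*\mathcal F_{k_n}(\mu^{(n)})^2\leq\frac C{n^3}\sum_{i<j}\int_s^t\E^*h(|V_i-V_j|)\,d\tau\leq\frac Cn .
\]
The functional $\mathcal F_k^\e$ is bounded and almost surely continuous at $\mu$, and $\mathcal F^\e_{k_n}\to\mathcal F_k^\e$ uniformly. Therefore
\[
 \E|\mathcal F_k(\mu)|\leq Co_\e+\lim_n\E^*|\mathcal F^\e_{k_n}(\mu^{(n)})|\leq2Co_\e,
\]
and $\mathcal F_k(\mu)=0$ almost surely. Countably many choices of the times, of $g$ and of $\psi$ imply Definition \ref{DEF}(ii), by right-continuity and dominated convergence.
\end{proof}

\subsection{The particle system without truncation}

\begin{Lemma}\label{FULL}
For fixed $n$, the family $(X^{n,k})_{k_0\leq k<\infty}$ is tight. Every limit as $k\to\infty$ solves the martingale problem for $(L_{n,\infty},C_c^2(\R^{2dn}))$.
\end{Lemma}

\begin{proof}
Conservation of energy gives compact containment. Let $F\in C_c^2(\R^{2dn})$. There is $A$ such that each term of $L_{n,k}F$ vanishes on $\{\mathcal E_n>A\}$. Define $L^\e_{n,k}F$ by inserting $\chi_\e$ as above. These functions are bounded and continuous, and they converge uniformly as $k\to\infty$. Moreover
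\[
 |L_{n,k}F-L_{n,k}^\e F|\leq C\one_{\{\mathcal E_n<A+1\}}\sum_{i\neq j}w_\e(v_i,v_j).
\]
The right side is lower semicontinuous. As in \eqref{UI}, its expectation tends to zero with $\e$, uniformly in $k$ and $t\leq T$. Tightness of $F(X^{n,k})$, and hence of $X^{n,k}$, follows as in Step 2. We pass to the limit in the martingale identity with $L^\e_{n,k}F$ in place of $L_{n,k}F$, and then let $\e\to0$ as in Step 4.
\end{proof}

If $\int\theta\,Q(d\theta)<\infty$ and $\gamma>-1$, mollification extends this martingale problem to $C_c^1(\R^{2dn})$, the domain used in \cite{FRS18}.

\begin{proof}[Proof of Theorem \ref{TH:EX}]
Whenever $k_n=\infty$, choose a finite $k_n'\geq n$ such that the laws of the empirical measures of $X^{n,k_n'}$ and $X^{n,\infty}$ are within Prokhorov distance $1/n$. This replacement affects neither tightness nor the limit points. So all conclusions of Proposition \ref{LIMIT}, with $k=\infty$, hold for the original sequence.
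\end{proof}

\section{Uniqueness and propagation of chaos}
We now assume the hypotheses of Theorem \ref{TH:HARD} or of Theorem \ref{TH:SOFT}.

\subsection{Coupling of two collisions}
Following \cite{FG08}, we encode the collision rate in the angle. Let $\Theta(w)=\inf\{\theta\in[0,\pi]:H(\theta)\leq w\}$ and $\Theta(\infty)=0$. For $a\geq0$, the map $w\mapsto\Theta(w/a)$ sends Lebesgue measure on $(0,\infty)$ to a measure which equals $aQ$ on $(0,\pi]$. We claim that
\begin{equation}\label{THETA}
 \int_0^\infty|\Theta(w/a)-\Theta(w/\wt a)|^\ell dw\leq C|a^{1/\ell}-\wt a^{1/\ell}|^\ell .
\end{equation}
For $\ell=1$ the left side equals $|a-\wt a|\int\theta\,Q(d\theta)$, by monotonicity. For $\ell=2$ the function $\Theta$ is locally absolutely continuous, and the substitution $w=aH(\theta)$ gives
\[
 \int_0^\infty|\partial_a\Theta(w/a)|^2dw=\frac1a\int_0^{\theta_0}\frac{H^2}b\,d\theta .
\]
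Minkowski's inequality then gives \eqref{THETA}.

For a pair of particles $\mathbf p=(r,v;q,u)$ let $a_k=\sigma_k(|z|)\beta(r-q)$. Define the jump and the drift
\[
 c_k(\mathbf p,w,\xi)=\alpha\big(z,\Theta(w/a_k),\xi\big)\one_{\{\Theta(w/a_k)>1/k\}},\qquad\mathsf d_k(\mathbf p)=-a_kz\int\sin^2(\theta/2)\,Q_k(d\theta).
\]
Given a second pair $\wt{\mathbf p}$, put $\Delta_v=|v-\wt v|+|u-\wt u|$ and $\Delta_r=|r-\wt r|+|q-\wt q|$. With $\xi_0=\xi_0(z,\wt z,\xi)$ let
\[
 \mathcal G_k=\iint|c_\infty(\mathbf p,w,\xi)-c_k(\wt{\mathbf p},w,\xi_0)|^\ell\,dw\,d\xi+2\cdot\one_{\{\ell=2\}}|v-\wt v|\,|\mathsf d_\infty(\mathbf p)-\mathsf d_k(\wt{\mathbf p})| .
\]

\begin{Lemma}\label{COUP}
If $\gamma<0$, suppose that $z,\wt z\neq0$. Then
\[
 \mathcal G_k\leq C\big(\bar\sigma(|z|)+\bar\sigma(|\wt z|)\big)\Delta_v^\ell+C|z|^\ell\bar\sigma(|z|)(1\wedge\Delta_r)^\ell+Ce_k,
\]
where
\[
 e_k=|\wt z|\sigma(|\wt z|)\cdot\big(1+|\wt z|+\Delta_v\big)\cdot\Big(\one_{\{\sigma(|\wt z|)>k\}}+\int_{(0,1/k]}\theta^\ell Q(d\theta)\Big).
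\]
\end{Lemma}

\begin{proof}
First let $k=\infty$. Write $a,\wt a$ for the two rates, and $\varrho=|z|\wedge|\wt z|$. By Lemma \ref{TANAKA} and \eqref{ALPHA},
\[
 |\alpha(z,\theta,\xi)-\alpha(\wt z,\wt\theta,\xi_0)|\leq2(\theta+\wt\theta)|z-\wt z|+\varrho|\theta-\wt\theta| .
\]
For the drift we have
\[
 |az-\wt a\wt z|\leq(a+\wt a)|z-\wt z|+\varrho\big(\sqrt a+\sqrt{\wt a}\big)\big|\sqrt a-\sqrt{\wt a}\big| .
\]
With \eqref{THETA} and Young's inequality, these give
\[
 \mathcal G_\infty\leq C(a+\wt a)\Delta_v^\ell+C\varrho^\ell|a^{1/\ell}-\wt a^{1/\ell}|^\ell .
\]
By (B) and the monotonicity of $\bar\sigma$,
\[
 \varrho|a^{1/\ell}-\wt a^{1/\ell}|\leq C\big(\bar\sigma(|z|)+\bar\sigma(|\wt z|)\big)^{1/\ell}\Delta_v+C|z|\bar\sigma(|z|)^{1/\ell}(1\wedge\Delta_r).
\]
This proves the claim for $k=\infty$.

For finite $k$ it remains to compare $(c_\infty,\mathsf d_\infty)$ with $(c_k,\mathsf d_k)$ at the same point $\wt{\mathbf p}$. If $\sigma(|\wt z|)\leq k$, they differ only through the angles $\theta\leq1/k$. Otherwise we bound them separately by \eqref{ALPHA}. In both cases the contribution is at most $Ce_k$.
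\end{proof}

\subsection{Comparison with the truncated process}
Let $k_0\leq k<\infty$. For a prescribed flow of marginals, the martingale problem in Definition \ref{DEF}(ii) describes free transport with jumps of bounded rate, and it is well-posed. For two flows $\pi,\pi'$, the laws of the solutions up to time $t$ differ in total variation by at most $2kH(1/k)\int_0^t\|\pi_s-\pi_s'\|_{\mathrm{TV}}\,ds$. By Gronwall's lemma there is, in law, at most one Enskog process $X^k$ of level $k$ with initial distribution $\mu_0$. Proposition \ref{LIMIT}, applied with $k_n\equiv k$, shows that it exists. By that proposition and \eqref{HARDY}, its marginals satisfy
\begin{equation}\label{UNIF}
 \sup_{k\geq k_0}\sup_{t\leq T}m_{p_0}(\mu_t^k)<\infty\qquad\text{and, if }\gamma<0,\qquad\sup_{k\geq k_0}\sup_{t\leq T}\Lambda_{-2}(\mu_t^k)<\infty .
\end{equation}

We need the following representation theorem \cite[Theorem II.7.4]{IW89}. Suppose that the compensator of the jump measure of a process is, away from $0$, the image of $dt\,\mathfrak n(d\zeta)$ under a predictable map $c(t,\zeta)$, where $\mathfrak n$ is $\sigma$-finite. Then an extension of the stochastic basis carries a Poisson random measure with intensity $dt\,\mathfrak n(d\zeta)$ whose image under $c$ is, away from $0$, that jump measure.

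\begin{Proposition}\label{UNIQ}
Let $X$ be a conservative Enskog process with initial distribution $\mu_0$. If $\gamma<0$, assume \eqref{CLASS}. Then the finite-dimensional distributions of $X^k$ converge to those of $X$ as $k\to\infty$.
\end{Proposition}

\begin{proof}
Fix $T>0$. Put $\Lambda(t)=\Lambda_\gamma(\mu_t)+\Lambda_\gamma(\mu^k_t)$ if $\gamma<0$, and $\Lambda=0$ otherwise. By \eqref{UNIF} and Proposition \ref{MOM}, there is $a_1>0$ such that, uniformly in $k$,
\begin{equation}\label{APRIORI}
 \sup_{t\leq T}\int e^{a_1|v|^\kappa}d(\mu_t+\mu_t^k)+\int_0^T\Lambda(t)\,dt\leq C .
\end{equation}
Let $A,L\geq1$ be parameters, on which the constants below do not depend. Define
\[
 \lambda(t)=Le^{A(T-t)},\qquad\mathsf c_t\big((r,v),(\wt r,\wt v)\big)=\lambda(t)^\ell|r-\wt r|^\ell+|v-\wt v|^\ell .
\]

\textit{Step 1: the coupling.} Both $\mu_t$ and $\mu^k_t$ have finite $\mathsf c_t$-transport cost from $\mu_0$, and hence from each other. By measurable selection \cite[Corollary 5.22]{V09}, applied after rescaling $r$ by $\lambda(t)$, there is a jointly measurable map $(t,\eta)\mapsto(Y_t(\eta),\wt Y_t(\eta))$ whose law under Lebesgue measure $d\eta$ on $[0,1]$ is a $\mathsf c_t$-optimal coupling of $\mu_t$ and $\mu_t^k$.

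By \cite[Theorem II.2.42]{JS03}, the martingale problem identifies $X$ as a semimartingale without continuous martingale part, with $\dot R=V$. The compensator of the jumps of $V$ is the image of $dt\,d\eta\,dw\,d\xi$ under $c_\infty(\mathbf p_t,w,\xi)$, where $\mathbf p_t=(X_{t-};Y_t(\eta))$. By \eqref{APRIORI}, $|c_\infty|^\ell$ and $|\mathsf d_\infty|$ are integrable over $[0,T]$ and all other variables. The representation theorem yields a Poisson random measure $N$ with intensity $dt\,d\eta\,dw\,d\xi$ such that
\[
 V_t=V_0+\int_0^t\!\!\int c_\infty(\mathbf p_s,w,\xi)\,d\bar N+\int_0^t\!\!\int\mathsf d_\infty(\mathbf p_s)\,d\eta\,ds .
\]
Here $\bar N$ is the compensated measure. For $\ell=1$ the equation reads $V_t=V_0+\int_0^t\int c_\infty\,dN$.

On the same space define $\wt X=(\wt R,\wt V)$ by
\[
 \wt R_t=R_0+\int_0^t\wt V_s\,ds,\qquad\wt V_t=V_0+\int_0^t\!\!\int c_k\big(\wt{\mathbf p}_s,w,\xi_0(z_s,\wt z_s,\xi)\big)\,dN,
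\]
where $\wt{\mathbf p}_s=(\wt X_{s-};\wt Y_s(\eta))$, and $z_s,\wt z_s$ are the relative velocities of $\mathbf p_s,\wt{\mathbf p}_s$. Only atoms of $N$ with $w\leq kH(1/k)$ contribute, so the equation can be solved one jump at a time. Since $\xi_0$ preserves $d\xi$, the process $\wt X$ solves the martingale problem of level $k$ for the prescribed flow $(\mu_t^k)$. It therefore has the law of $X^k$ on $[0,T]$.

\textit{Step 2: an integral inequality.} The function $D(t)=\E\,\mathsf c_t(X_t,\wt X_t)$ is bounded on $[0,T]$. Since $\lambda$ decreases,
\[
 \frac d{dt}\big(\lambda^\ell|R-\wt R|^\ell\big)\leq\ell\lambda^\ell|R-\wt R|^{\ell-1}|V-\wt V|\leq\lambda\,\mathsf c_t(X_t,\wt X_t).
\]
For the velocities use the triangle inequality if $\ell=1$, and It\^o's formula with localization if $\ell=2$. Writing $\widehat\E$ for integration against $\PP\otimes d\eta$, we obtain
\[
 D(t)\leq\int_0^t\big(\lambda(s)D(s)+\widehat\E\,\mathcal G_k(\mathbf p_s,\wt{\mathbf p}_s)\big)ds .
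\]
Under $\PP\otimes d\eta$, the pairs $(X_s,\wt X_s)$ and $(Y_s,\wt Y_s)$ are independent couplings of $\mu_s$ and $\mu_s^k$, and the second is optimal. Hence
\begin{equation}\label{OPT}
 \widehat\E\big(\lambda^\ell\Delta_r^\ell+\Delta_v^\ell\big)\leq4D(s).
\end{equation}
We now apply Lemma \ref{COUP}. With $S(\varrho)=\one_{\{\gamma<0\}}\varrho^\gamma$, the choice of $\kappa$ in (E) gives
\[
 \bar\sigma(\varrho)\leq S(\varrho)+C(1+\varrho^\kappa),\qquad\varrho^\ell\bar\sigma(\varrho)\leq S(\varrho)+C\big(1+\varrho^{(1+\ell)\kappa}\big).
\]
There are three kinds of terms.

In the terms containing $S$, split $\Delta_v^\ell$ and $\Delta_r^\ell$ into parts which depend on only one of the two independent pairs, and integrate first over the other pair. This bounds them by $C\Lambda(s)D(s)$.

On the event $\{|z|^\kappa\vee|\wt z|^\kappa\leq\lambda\}$, the polynomial terms are at most $C\lambda(\Delta_v^\ell+\lambda^\ell\Delta_r^\ell)$. By \eqref{OPT} they contribute at most $C\lambda D(s)$. By \eqref{APRIORI}, the complementary event has probability at most $Ce^{-a_1\lambda/4}$. On it we use $1\wedge\Delta_r\leq1$, the velocity moments and the Cauchy-Schwarz inequality. The contribution is at most $Ce^{-a_1\lambda/8}$.

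Finally, consider the three factors of $e_k$. By \eqref{UNIF} and \eqref{APRIORI}, the first is bounded in $L^2$ and the second in $L^4$. The third tends to zero in $L^4$, uniformly in $s$, because $\sigma(|\wt z|)$ is bounded in $L^1$.

Altogether there are $C_2$ and $\e_k\to0$, independent of $A$ and $L$, such that
\[
 D(t)\leq\e_k+C_2\int_0^t\Big((\lambda(s)+\Lambda(s))D(s)+e^{-a_1\lambda(s)/8}\Big)ds .
\]

\textit{Step 3: choice of the weight.} Take $A=\max\{1,16C_2/a_1\}$. Then $C_2\int_s^T\lambda\leq a_1\lambda(s)/16$. Gronwall's lemma and \eqref{APRIORI} give
\[
 \sup_{t\leq T}D(t)\leq C\e_ke^{a_1\lambda(0)/16}+C\int_0^Te^{-a_1\lambda(s)/16}ds\leq C\e_ke^{a_1\lambda(0)/16}+Ce^{-a_1L/16}.
\]
For a bounded Lipschitz function $\varphi$ and times $t_1,\dots,t_m\leq T$, it follows that
\[
 \limsup_{k\to\infty}\big|\E\varphi(X_{t_1},\dots,X_{t_m})-\E\varphi(X^k_{t_1},\dots,X^k_{t_m})\big|\leq C_\varphi e^{-a_1L/(16\ell)} .
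\]
The left side does not depend on $L$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TH:HARD} and \ref{TH:SOFT}]
The laws of the processes $X^k$ are determined by $\mu_0$, so Proposition \ref{UNIQ} gives uniqueness. By Section 6, $(\mu^{(n)})$ is tight, and each limit point $\mu$ is almost surely the law of a conservative Enskog process. If $\gamma<0$, Proposition \ref{LIMIT} and \eqref{HARDY} give
\[
 \E\int_0^T\Lambda_\gamma(\mu_t)\,dt\leq\int_0^T\big(1+\E I(\mu_t)\big)dt<\infty,
\]
so \eqref{CLASS} holds almost surely. This proves existence and shows that all limit points equal the same deterministic law. Hence the whole sequence converges in probability. The bounds on the exponential moment and on $I(\mu_t)$ follow from Propositions \ref{MOM} and \ref{LIMIT}.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{Theorem}{0}
We check the angular conditions needed for Corollary \ref{COR}. Let $d=3$.

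\begin{Lemma}
For an inverse power law, $b$ is decreasing if $3\leq s\leq5$, and $\theta^2b(\theta)$ is nonincreasing if $2<s\leq3$. Condition \eqref{ANGLE} holds for $8/3\leq s<5$. The condition on $Q$ in (B) holds with $\ell=1$ for $s>3$ and with $\ell=2$ for $2<s\leq3$.
\end{Lemma}

\begin{proof}
Write $\nu=\nu_s$ in this proof. The classical scattering formulas \cite[Chapter II]{C88} are
\[
 \theta=\pi-2\int_0^{x_0}\frac{dx}{\sqrt{1-x^2-(x/p)^{s-1}}},\qquad b(\theta)=\mathrm{const}\cdot\Big|\frac{d(p^2)}{d\theta}\Big|,
\]
where $p$ is the reduced impact parameter and $x_0$ is the positive zero of the radicand. Put $\tau=x_0^{-2}-1\in(0,\infty)$ and $x=x_0y$. Then
\[
 p^2=\tau^{-\nu}(1+\tau)^{\nu-1},\qquad\theta=2\int_0^1\big(1-(1+c\tau)^{-1/2}\big)\frac{dy}{\sqrt{1-y^2}},\qquad c=\frac{1-y^{s-1}}{1-y^2},
\]
and $c$ lies between $1$ and $1/\nu$. Primes now denote derivatives in $\tau$. We have $\theta'>0$ and $-\theta''/\theta'\leq\frac32\sup_y\frac c{1+c\tau}$. Moreover $b$ is a multiple of $\tau^{-1-\nu}(1+\tau)^{\nu-2}(\nu+\tau)/\theta'$. Hence
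\[
 (\log b)'\leq-\frac{1+\nu}\tau-\frac{2-\nu}{1+\tau}+\frac1{\nu+\tau}+\frac{3/2}{\min\{1,\nu\}+\tau}.
\]

Let $1/2\leq\nu\leq1$. By Jensen's inequality, the first two terms add up to at most $-3/(\tau+\frac{2-\nu}3)\leq-3/(\tau+\nu)$. So $b$ decreases. The function $2\sin^2\theta-(1-\cos\theta)$ has the primitive $\sin\theta(1-\cos\theta)$, which is positive on $(0,\pi)$. Integration by parts gives $2\int\sin^2\theta\,b\,d\theta>\int(1-\cos\theta)b\,d\theta$. This implies \eqref{ANGLE} for $\gamma^2\leq1$, that is, for $3\leq s<5$.

Let $1\leq\nu<2$ and put $w=\sqrt{1+c\tau}$. The function $(1-w^{-1})/\tau=c/(w+w^2)$ has logarithmic derivative at most $-3c/(4w^2)\leq-3/(4(\nu+\tau))$. Hence $\theta'/\theta\leq1/\tau-3/(4(\nu+\tau))$, and
\[
 \big(\log(\theta^2b)\big)'\leq\frac{\nu-1}{1+\tau}\Big(\frac1{2(\nu+\tau)}-\frac1\tau\Big)\leq0 .
\]
In particular $b(\theta/2)\geq4b(\theta)$, so that
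\[
 \int_0^\pi\sin^2\theta\,b(\theta)\,d\theta=\frac14\int_0^{2\pi}(1-\cos\theta)\,b(\theta/2)\,d\theta\geq\int_0^\pi(1-\cos\theta)\,b(\theta)\,d\theta .
\]
This gives \eqref{ANGLE} whenever $\gamma^2<2$. For $8/3\leq s\leq3$ we have $\gamma^2\leq49/25$.

Finally, $\int\theta b\,d\theta<\infty$ for $s>3$. For $s\leq3$ we have $H^2/b\asymp\theta^{1-\nu}$ near $0$. Away from $0$, monotonicity gives $H\leq\pi b$, so $H^2/b$ is bounded there.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{GGPTZ25}
\bibitem[ARS17]{ARS17} S. Albeverio, B. R\"udiger, P. Sundar. The Enskog process. \emph{J. Stat. Phys.} 167 (2017).
\bibitem[Bob97]{B97} A. V. Bobylev. Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems. \emph{J. Stat. Phys.} 88 (1997).
\bibitem[CL26]{CL26} F.-U. Caja-Lopez. Uniqueness of bounded solutions to the fuzzy Landau and multiespecies Landau equations. arXiv:2603.27509.
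\bibitem[Cer83]{C83} C. Cercignani. The Grad limit for a system of soft spheres. \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem[Cer88]{C88} C. Cercignani. \emph{The Boltzmann Equation and Its Applications}. Springer, 1988.
\bibitem[DGH25]{DGH25} M. H. Duong, B. Golubkov, Z. He. On a fuzzy Landau equation: Part III. The grazing collision limit. arXiv:2512.04713.
\bibitem[EH24]{EH24} M. Erbar, Z. He. A variational approach to a fuzzy Boltzmann equation. arXiv:2404.12032.
\bibitem[EK86]{EK86} S. N. Ethier, T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem[FG08]{FG08} N. Fournier, H. Gu\'erin. On the uniqueness for the spatially homogeneous Boltzmann equation with a strong angular singularity. \emph{J. Stat. Phys.} 131 (2008).
\bibitem[FMi25]{FM25} N. Fournier, S. Mischler. Propagation of chaos for the homogeneous Boltzmann equation with moderately soft potentials. arXiv:2512.24065.
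\bibitem[FMo09]{FM09} N. Fournier, C. Mouhot. On the well-posedness of the spatially homogeneous Boltzmann equation with a moderate angular singularity. \emph{Comm. Math. Phys.} 289 (2009).
\bibitem[FRS18]{FRS18} M. Friesen, B. R\"udiger, P. Sundar. The Enskog process for hard and soft potentials. arXiv:1805.10141.
\bibitem[FRS20]{FRS20} M. Friesen, B. R\"udiger, P. Sundar. On uniqueness and stability for the Enskog equation. arXiv:2004.07034.
\bibitem[GGPTZ25]{GGPTZ25} M. P. Gualdani, N. Guillen, N. Pavlovi\'c, M. Taskovi\'c, N. Zamponi. The fuzzy Landau equation: global well-posedness and Fisher information. arXiv:2507.08689.
\bibitem[GS23]{GS23} N. Guillen, L. Silvestre. The Landau equation does not blow up. arXiv:2311.09420.
\bibitem[HM14]{HM14} M. Hauray, S. Mischler. On Kac's chaos and related problems. \emph{J. Funct. Anal.} 266 (2014).
\bibitem[Hey22]{H22} D. Heydecker. Kac's process with hard potentials and a moderate angular singularity. \emph{Arch. Ration. Mech. Anal.} 244 (2022).
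\bibitem[Iac22]{I22} M. Iacobelli. A new perspective on Wasserstein distances for kinetic problems. \emph{Arch. Ration. Mech. Anal.} 244 (2022).
\bibitem[IW89]{IW89} N. Ikeda, S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland, 1989.
\bibitem[ISV24]{ISV24} C. Imbert, L. Silvestre, C. Villani. On the monotonicity of the Fisher information for the Boltzmann equation. arXiv:2409.01183.
\bibitem[JS03]{JS03} J. Jacod, A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem[LXZ26]{LXZ26} C. Liu, L. Xu, A. Zhang. Quantitative propagation of chaos for the Boltzmann equation with moderately soft potentials. arXiv:2607.13825.
\bibitem[MW99]{MW99} S. Mischler, B. Wennberg. On the spatially homogeneous Boltzmann equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).
\bibitem[Pov62]{P62} A. Ya. Povzner. On the Boltzmann equation in the kinetic theory of gases. \emph{Mat. Sb.} 58 (1962).
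\bibitem[Szn84]{S84} A.-S. Sznitman. \'Equations de type de Boltzmann, spatialement homog\`enes. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984).
\bibitem[Szn91]{S91} A.-S. Sznitman. Topics in propagation of chaos. Lecture Notes in Math. 1464, Springer, 1991.
\bibitem[Tan78]{T78} H. Tanaka. Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978).
\bibitem[Vil09]{V09} C. Villani. \emph{Optimal Transport, Old and New}. Springer, 2009.
\bibitem[Wen99]{W99} B. Wennberg. An example of nonuniqueness for solutions to the homogeneous Boltzmann equation. \emph{J. Stat. Phys.} 95 (1999).
\end{thebibliography}
\end{footnotesize}

\end{document}
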